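# Homology Reconstruction via the Čech Complex up to the Limit of Identifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much noise can be tolerated when the topology of a compact set is inferred from a point cloud, and we give a polynomial-time method that tolerates that much. If the set has $\mu$-reach at least $\tau$, a sample at Hausdorff distance less than $(1+\mu)\tau/4$ determines its homotopy type. With any larger constant, not even the Betti numbers are determined. Throughout this range we compute each rational Betti number in time polynomial in the sample size and the ambient dimension. The method uses two Čech complexes, and it replaces the rank used in persistent homology by a trace obtained from a linear system. The standard tools cannot attain this limit. For sets of positive reach the limit is $\tau/2$, whereas the Čech barcode succeeds exactly up to $(\sqrt2-1)\tau$, and every rotation-equivariant complex with simplices of bounded diameter fails beyond $4\tau/9$.

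## 1 Introduction

Geometric inference asks what a finite set of noisy measurements $P\subset\mathbb R^d$ reveals about the topology of the set $X$ from which they were taken. The usual answer is to build a Čech or Vietoris–Rips complex on $P$ and to prove that it has the topology of $X$. Such a proof needs the Hausdorff distance $d_H(X,P)$ to be small compared with a feature size of $X$.

Niyogi, Smale and Weinberger [15] proved a theorem of this kind for manifolds, with the reach as feature size. Chazal, Cohen-Steiner and Lieutier [5] introduced the $\mu$-reach in order to treat nonsmooth sets, and Attali, Lieutier and Salinas [2] extended the theory to Vietoris–Rips complexes. Kim, Shin, Chazal, Rinaldo and Wasserman [11] obtained further conditions for both complexes, using restricted Čech complexes and a retraction theorem for sets of positive $\mu$-reach. For positive reach, Attali et al. [1] found the exact range in which a single Čech complex succeeds. If only homology is wanted, one can use the rank of the map between two complexes, as in [6, 7] and later [4].

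Each of these results analyzes a particular construction. They leave open two questions about the problem itself. At what noise level does the sample cease to determine the topology? Can that level be attained by an efficient computation?

In this paper we answer the first question for homotopy type and Betti numbers, and the second for rational Betti numbers. We use two tools. The first is a bound on how far a point must travel to approach a set of positive $\mu$-reach. It shows that all sets compatible with a sample are homotopy equivalent when $d_H(X,P)<(1+\mu)\tau/4$. The second is an invariant of an affine space of matrices, which we call its *trace number*. We apply it to the chain maps between two Čech complexes that move each simplex only a short distance. The result is the Betti number of $X$, although the computation never finds a set compatible with the sample (Theorem 13).

The threshold is optimal among all methods, efficient or not (Theorem 15). We also prove that it is out of reach of the Čech barcode and of the usual kinds of complexes (Propositions 16 and 17). Section 6 compares these results with earlier ones and states what remains open. Proofs are in the appendices.

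## 2 Background

We write $B(x,s)$ for the open ball, $d_A$ for the distance function of a set $A$, and $A^s=\{d_A<s\}$ for the open offset. Chains and homology have rational coefficients, and $b_k=\dim H_k$.

### 2.1 Čech complex and nerve theorem

For a finite set $P\subset\mathbb R^d$ and any $V\subset\mathbb R^d$, the restricted Čech complex is
$$\check C_V(P,s)=\Big\{\sigma\subset P:\ V\cap\bigcap_{p\in\sigma}B(p,s)\ne\emptyset\Big\}.$$
We drop the subscript when $V=\mathbb R^d$. Two maps relate the complex to the offset:

- $\psi_s:P^s\to|\check C(P,s)|$ has barycentric coordinates proportional to $(s-\|z-p\|)_+$.
- $\rho:|\check C(P,s)|\to\mathbb R^d$ is affine on simplices and fixes the vertices.

Appendix A checks that $\rho$ takes values in $P^s$.

**Theorem 1** (Nerve theorem [10, §4.G]). *For every convex $V$, the map $\psi_s$ restricts to a homotopy equivalence $V\cap P^s\to|\check C_V(P,s)|$.*

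### 2.2 The $\mu$-reach

Let $X$ be compact and $x\notin X$. Let $\Gamma(x)$ be the set of points of $X$ nearest to $x$, and let $\Theta(x)$ be the center of the smallest ball containing $\Gamma(x)$. The generalized gradient of $d_X$ is $\nabla(x)=(x-\Theta(x))/d_X(x)$.

**Definition 2** ([5]). Let $\mu\in(0,1]$. The set $X$ has *$\mu$-reach at least $\tau$* if $\|\nabla(x)\|\ge\mu$ whenever $0<d_X(x)<\tau$.

For $\mu=1$ this is Federer's reach [8]. We use the following result of Kim et al.

**Theorem 3** ([11, Theorem 12]). *If $X$ has $\mu$-reach at least $\tau$ and $0<s\le\tau$, then $X^s$ deformation retracts to $X$.*

### 2.3 Samples

As in [1, 11], we measure noise and density separately.

**Definition 4.** A compact set $P$ is an *$(\epsilon,\delta)$-sample* of $X$ if $d_X(p)\le\epsilon$ for all $p\in P$, and $X\subset P^\delta$.

If $d_H(X,P)<\epsilon$, then $P$ is an $(\epsilon,\epsilon)$-sample. The condition studied in this paper is
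$$\epsilon+\delta\le\frac{1+\mu}{2}\,\tau.\tag{1}$$

## 3 Identifiability on positive $\mu$-reach

Near a set of positive $\mu$-reach, the distance function can be increased or decreased at a definite rate. The next lemma is a quantitative form of the vector field construction in [9, 11].

**Lemma 5.** *Let $X$ be compact with $\mu$-reach at least $\tau$. Let $0<\nu<\mu$ and $0<t<\tau$.*

1. *If $u\notin X$ and the closed ball of radius $s$ about $u$ lies in $X^h$, where $h\le\tau$, then $d_X(u)+\nu s<h$.*
2. *There is a homotopy $D_\theta:X^\tau\to X^\tau$, $\theta\in[0,1]$, with $D_0=\mathrm{id}$, such that*
$$d_X(D_1(u))\le t,\qquad \|D_\theta(u)-u\|\le (d_X(u)-t)_+/\nu .$$

Suppose that one set compatible with a sample is pushed onto another. At first the moving point stays near the first set because it has not traveled far. Later it stays near the first set because it is close to the second. Condition (1) says that these two stages overlap.

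**Theorem 6.** *Let $X$ and $Y$ be compact sets with $\mu$-reach at least $\tau$. If they have a common $(\epsilon,\delta)$-sample and (1) holds, then they are homotopy equivalent.*

Chazal and Lieutier [6] proved the analogous statement for the weak feature size, which corresponds to the limit $\mu\to0$. Theorem 6 gives no efficient algorithm, because using it would require a search for a set compatible with the sample. The next section provides a way around that search.

## 4 The trace number

**Definition 7.** Let $E$ be a finite-dimensional vector space, and let $\mathcal A\subset\operatorname{End}(E)$ be an affine subspace containing the identity. An element $e\in\mathcal A$ is *stationary* if
$$\operatorname{tr}(ee')=\operatorname{tr}(e)\qquad\text{for all }e'\in\mathcal A.\tag{2}$$
If a stationary element exists, its trace is the *trace number* of $\mathcal A$.

It is enough to impose (2) for $e'$ in an affine basis of $\mathcal A$. Finding a stationary element is therefore a linear problem.

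**Lemma 8.**

1. *All stationary elements have the same trace.*
2. *Let $a:H\to E$ and $\pi:E\to H$ be linear maps such that $a\pi\in\mathcal A$ and $\pi ea=\mathrm{id}_H$ for every $e\in\mathcal A$. Then the trace number of $\mathcal A$ exists and equals $\dim H$.*

The first part follows the pattern of Leinster's proof that a weighting and a coweighting of a finite category have the same sum [12]. The second part lets us compute $\dim H$ without knowing $H$, $a$ or $\pi$. The stationary element that we find need not be idempotent, and its rank may exceed $\dim H$.

**Example 9.** Let $i:E\to E'$ be linear and let $\mathcal A=\{e: ie=i\}$. Apply Lemma 8 with $H=\operatorname{im}i$, $\pi=i$, and $a$ any section of $\pi$. The trace number is the rank of $i$. Thus persistent Betti numbers are trace numbers.

## 5 Homology reconstruction via the Čech complex

Let $P$ be finite, and assume $\epsilon+\delta\le\tau$. Put
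$$r=\tau-\epsilon,\qquad K=\check C(P,\delta),\qquad K'=\check C(P,r),$$
and let $i:K\to K'$ be the inclusion. For $\sigma\in K$ define
$$V_\sigma=\Big\{z\in\mathbb R^d:\ \|z-y\|<\tau\ \text{ for all } y\in\bigcap_{p\in\sigma}B(p,\delta)\Big\}.$$
The set $V_\sigma$ is convex, contains $\sigma$, and grows with $\sigma$. Its purpose is the implication
$$\sigma\in\check C_X(P,\delta)\ \Longrightarrow\ V_\sigma\subset X^\tau .\tag{3}$$
We do not know which simplices belong to $\check C_X(P,\delta)$. However, (3) holds for every $X$, and $V_\sigma$ depends only on the data.

**Definition 10.** Fix $k\ge0$. A *local map* is an augmentation-preserving chain map $G$, from the simplicial chains of the $k$-skeleton of $K$ to those of $K'$, such that $G(\sigma)$ is supported in $\check C_{V_\sigma}(P,r)$ for every $\sigma$.

Let $\mathcal A_k$ be the set of $e\in\operatorname{End}(H_k(K))$ for which some local map $G$ satisfies
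$$i_*e[z]=[Gz]\quad\text{in }H_k(K')\qquad\text{for every $k$-cycle $z$ of $K$.}\tag{4}$$

These conditions are affine in the pair $(e,G)$, so $\mathcal A_k$ is an affine space. The center of the smallest ball containing $\sigma$ lies in $V_\sigma$ and within distance less than $\delta$ of each vertex. Hence $i$ is a local map, and $\mathcal A_k$ contains the identity. If we allowed only $G=i$, we would recover the persistent Betti number of Example 9.

Now suppose that $X$ has $\mu$-reach at least $\tau$ and that $P$ is an $(\epsilon,\delta)$-sample of $X$. Then $X\subset P^\delta\subset P^r\subset X^\tau$. By Theorem 3 we may identify $H_k(X^\tau)$ with $H_k(X)$, and so define
$$a=(\psi_\delta|_X)_*:H_k(X)\to H_k(K),\qquad \pi=\rho_*:H_k(K)\to H_k(X).$$
The next two lemmas verify the hypotheses of Lemma 8.

**Lemma 11.** *For every $e\in\mathcal A_k$ we have $\pi ea=\mathrm{id}$.*

**Lemma 12.** *If (1) holds, then $a\pi\in\mathcal A_k$.*

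Together they give our main result.

**Theorem 13.** *Let $X\subset\mathbb R^d$ be compact with $\mu$-reach at least $\tau$, and let $P$ be a finite $(\epsilon,\delta)$-sample of $X$ satisfying (1). Then, for every $k$, the trace number of $\mathcal A_k$ exists and equals $b_k(X)$.*

*For fixed $k$ and rational input $(P,\epsilon,\delta,\tau)$, this number can be computed in time polynomial in $|P|$, $d$ and the bit length.*

In particular, taking $\epsilon=\delta=(1+\mu)\tau/4$ recovers $b_k(X)$ whenever $d_H(X,P)<(1+\mu)\tau/4$. Like the Čech complex itself, the computation uses the points only through their pairwise distances.

The method also sees more than Betti numbers. Call $F$ a *natural subspace* of $H_k$ if it assigns to each space $Z$ a subspace $F(Z)\subset H_k(Z)$, and every continuous map $Z\to Z'$ sends $F(Z)$ into $F(Z')$.

**Corollary 14.** *Under the hypotheses of Theorem 13, $\dim F(X)$ is the trace number of*
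$$\{e|_{F(K)}:\ e\in\mathcal A_k,\ eF(K)\subset F(K)\}.$$

For example, let $F$ be the annihilator of all cup products of $m$ classes of positive degree. Then we obtain the dimension of the span of these products in $H^k(X)$. This distinguishes a torus from $S^1\vee S^1\vee S^2$.

### 5.1 Conditions for homology reconstruction

We first show that no method can work under a weaker condition than (1).

**Theorem 15.** *Let $d\ge2$ and $\epsilon+\delta>(1+\mu)\tau/2$. Assume that $\delta\le\epsilon$ or that $\mu=1$. Then there are compact sets $X,Y\subset\mathbb R^d$ with $\mu$-reach at least $\tau$ and a common finite $(\epsilon,\delta)$-sample, such that $Y$ is contractible and $b_{d-1}(X)\neq0$.*

Next we locate the limit of Čech persistence for sets of positive reach. The Čech barcode of a compact set $P$ means the barcode of the filtration $(P^s)_{s>0}$.

**Proposition 16.**

1. *Let $P$ be an $(\epsilon,\delta)$-sample of a compact set $X$ of reach at least $\tau$, with $\epsilon<\tau$. If $\delta^2+(\epsilon+\delta)^2/4\le(\tau-\epsilon)^2$, then $H_k(P^\delta)\to H_k(P^{\tau-\epsilon})$ has rank $b_k(X)$. For $\delta=\epsilon$ the condition is $\epsilon\le(\sqrt2-1)\tau$.*
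2. *If $\epsilon>(\sqrt2-1)\tau$, there are two compact planar sets of reach at least $\tau$, with $b_1=1$ and $b_1=2$, that have compact $(\epsilon,\epsilon)$-samples with identical Čech barcodes. They also have finite $(\epsilon,\epsilon)$-samples whose barcodes are arbitrarily close in the bottleneck distance.*

One might hope to attain (1) with a better complex, for instance by letting the radii vary from point to point as in [11]. Symmetry rules this out.

**Proposition 17.** *Fix $C>0$. Consider any rule that assigns to each finite $P\subset\mathbb R^2$ a simplicial complex $\mathcal K(P)$ with vertices in $P$. Suppose that the rule commutes with rotations and that all simplices have diameter at most $C$.*

*If $\epsilon>4\tau/9$, then there are a compact set $X$ of reach at least $\tau$ and a finite $(\epsilon,\epsilon)$-sample $P$ of $X$ such that $\mathcal K(P)$ and $X$ have different Euler characteristics.*

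## 6 Discussion and Conclusion

We first compare the admissible ratios $d_H(X,P)/\tau$ for sets of positive reach.

| Method | Ratio | Status |
|---|---|---|
| Vietoris–Rips complex [11] | $0.0785\ldots$ | sufficient |
| Čech complex [2] | $0.1300\ldots$ | sufficient |
| Čech complex [1]; manifolds [15] | $3-2\sqrt2=0.1715\ldots$ | optimal for one Čech complex [1] |
| Persistent Betti number [6, 7] | $1/4$ | sufficient |
| Čech barcode (Proposition 16) | $\sqrt2-1=0.4142\ldots$ | optimal for the barcode |
| Trace number (Theorem 13) | $1/2$ | optimal among all methods |

The first three rows recover the homotopy type, and the last three recover Betti numbers. For general $\mu$, the ratio in [5] is $\mu^2/(5\mu^2+12)$ and the ratio in [6, 7] is $1/4$. The exact value is $(1+\mu)/4$.

Second, we consider two special cases for positive reach. For noiseless samples, Theorem 13 needs only $\delta\le\tau$, whereas a single Čech complex needs $\delta\le(\sqrt2-1)\tau$ [1]. For dense samples, where $\delta\to0$, it tolerates arbitrary extra points up to any distance $\epsilon<\tau$ from $X$. The corresponding bound in [1] is $(1-1/\sqrt2)\tau$.

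Finally, we state what we have not proved.

- Under (1) the sample determines the homotopy type, but our algorithm does not output a complex of that type. Proposition 17 shows that an algorithm doing so must break symmetry or use large simplices, if its vertices are sample points.
- We do not recover torsion. The proofs hold over any field, but in characteristic $p$ the trace gives the Betti number only modulo $p$.
- When $\mu<1$ and $\delta>\epsilon$, condition (1) is sufficient, but we have not shown that it is necessary.

## A More background

For a convex combination $u=\sum\lambda_pp$ and any point $z$,
$$\sum\lambda_p\|z-p\|^2=\|z-u\|^2+\sum\lambda_p\|u-p\|^2 .\tag{5}$$
The right side increases with $\|z-u\|$, which gives the following claim.

**Claim 18.** *Let $\sigma\subset P$, let $y\in\bigcap_{p\in\sigma}B(p,s)$, and let $u\in\operatorname{conv}\sigma$. Then the closed ball of radius $\|y-u\|$ about $u$ lies in $P^s$.*

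Hence $\rho$ maps $|\check C(P,s)|$ into $P^s$, and the segment from $z\in P^s$ to $\rho\psi_s(z)$ lies in $P^s$. So $\rho\psi_s$ is homotopic to the identity of $P^s$.

We order $P$ and regard simplicial chains as singular chains. We write $C(\cdot)$ for simplicial chains and $S(\cdot)$ for singular chains. Let $Z$ be a simplicial complex, and let $B_\sigma$, $\sigma\in Z$, be subcomplexes of a chain complex that grow with $\sigma$. A linear map on $C(Z)$ is *carried by* $(B_\sigma)$ if it sends each $\sigma$ into $B_\sigma$.

The acyclic carrier theorem [14, §13] says that two augmentation-preserving chain maps carried by the same acyclic family are joined by a chain homotopy carried by that family. We also need a standard variant.

**Lemma 19.** *Let $f:A\to B$ be a chain map that restricts to quasi-isomorphisms $A_\sigma\to B_\sigma$. For every chain map $G:C(Z)\to B$ carried by $(B_\sigma)$, there is a chain map $\tilde G:C(Z)\to A$ carried by $(A_\sigma)$ such that $f\tilde G$ is chain homotopic to $G$.*

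*Proof.* We construct $\tilde G$, together with a map $T$ carried by $(B_\sigma)$, so that $f\tilde G+\partial T+T\partial=G$. We use induction on $\dim\sigma$.

The mapping cone of $A_\sigma\to B_\sigma$, with differential $(\alpha,\beta)\mapsto(-\partial\alpha,\partial\beta+f\alpha)$, has zero homology. By the induction hypothesis, $(-\tilde G\partial\sigma,\ G\sigma-T\partial\sigma)$ is a cycle in this cone. Choose $(\tilde G\sigma,T\sigma)$ to have that cycle as its boundary. ∎

If $f$ and $G$ preserve augmentations, then so does $\tilde G$.

## B Proofs for Section 3

*Proof of Lemma 5.* Let $\Omega=X^\tau\setminus X$ and $x\in\Omega$. The point $\Theta(x)$ is the point of $\operatorname{conv}\Gamma(x)$ nearest to $x$ [13]. Therefore the unit vector $w_x=\nabla(x)/\|\nabla(x)\|$ satisfies
$$\langle w_x,x-q\rangle\ge\|x-\Theta(x)\|\ge\mu\,d_X(x)\qquad\text{for all } q\in\Gamma(x).$$
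If $x_j\to x$ and $q_j\in\Gamma(x_j)$, then all limit points of $(q_j)$ lie in $\Gamma(x)$. So the same vector $w_x$ satisfies this inequality at all points near $x$, with $\nu$ in place of $\mu$.

The inequality is preserved by convex combinations. A partition of unity thus gives a smooth vector field $w$ on $\Omega$ with $\|w\|\le1$ and
$$\langle w(x),x-q\rangle\ge\nu\, d_X(x)\qquad\text{for all } q\in\Gamma(x).$$
The one-sided derivative of $d_X$ in the direction $w(x)$ is $\min_{q\in\Gamma(x)}\langle w(x),x-q\rangle/d_X(x)$. Hence $d_X$ increases at rate at least $\nu$ along the flow $\Phi$ of $w$.

(1) Up to time $s$, the trajectory from $u$ stays in the given closed ball and in $\{d_X\ge d_X(u)\}$. The intersection of these sets is a compact subset of $\Omega$, so the trajectory exists up to time $s$. We get $d_X(u)+\nu s\le d_X(\Phi_s(u))<h$.

(2) If $t<d_X(u)<\tau$, the backward trajectory from $u$ meets the level $\{d_X=t\}$ at a unique time $T(u)\le(d_X(u)-t)/\nu$. Put $T(u)=0$ if $d_X(u)\le t$. Strict monotonicity along trajectories makes $T$ continuous. Define $D_\theta(u)=\Phi_{-\theta T(u)}(u)$, with $D_\theta(u)=u$ when $T(u)=0$. The displacement bound follows from $\|w\|\le1$. ∎

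*Proof of Theorem 6.* Put $h=\epsilon+\delta$. By (1), $h\le\tau$. By compactness, $h_0=d_H(X,Y)<h$.

Choose $t$ with $\tau-h<t<\tau-h_0$. Then (1) gives $h-t<2h-\tau\le\mu\tau$. So we can choose $\nu\in(0,\mu)$ with $h-t<\nu\tau$.

Apply Lemma 5(2) to $Y$, and restrict the homotopy to $X\subset Y^h$. It moves each point by less than $\tau$, so it stays in $X^\tau\cap Y^\tau$. It ends in $Y^{\tau-h_0}$, which also lies in $X^\tau\cap Y^\tau$ and which deformation retracts to $Y$ by Theorem 3. We obtain a map $f:X\to Y$ that is homotopic, within $X^\tau\cap Y^\tau$, to the inclusion of $X$.

By symmetry there is a map $f':Y\to X$ with the analogous property. As maps $X\to X^\tau$, we have $f'f\simeq f\simeq\mathrm{id}$. Retracting $X^\tau$ to $X$ gives $f'f\simeq\mathrm{id}_X$. In the same way, $ff'\simeq\mathrm{id}_Y$. ∎

## C Proofs for Section 4

*Proof of Lemma 8.* If $e$ and $e'$ are stationary, then
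$$\operatorname{tr}e=\operatorname{tr}(ee')=\operatorname{tr}(e'e)=\operatorname{tr}e'.$$
For the second part, taking $e=\mathrm{id}$ gives $\pi a=\mathrm{id}_H$, so $H$ is finite-dimensional. For every $e'\in\mathcal A$, including the identity,
$$\operatorname{tr}(a\pi e')=\operatorname{tr}(\pi e'a)=\dim H.$$
Thus $a\pi$ is stationary and has trace $\dim H$. ∎

## D Proofs for Section 5

Write $N_\sigma=\check C_{V_\sigma}(P,r)$. Let $\pi':H_k(K')\to H_k(X^\tau)=H_k(X)$ be induced by $\rho$, so that $\pi=\pi'i_*$. Since $\rho\psi_\delta$ is homotopic to the identity of $P^\delta\subset X^\tau$, we have $\pi a=\mathrm{id}$.

To prove Lemma 11, we represent a class of $X$ in the restricted Čech complex. There, (3) prevents a local map from moving it out of $X^\tau$.

*Proof of Lemma 11.* Let $e\in\mathcal A_k$, with local map $G$, and let $\xi\in H_k(X)$. The map $\psi_\delta$ sends $X$ into $|\check C_X(P,\delta)|$. So $a\xi$ is represented by a simplicial cycle $z$ of $\check C_X(P,\delta)$. By (4),
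$$\pi ea\xi=\pi'i_*e[z]=\pi'[Gz].$$

By Theorem 1, $\psi_r$ induces quasi-isomorphisms $S(V_\sigma\cap P^r)\to S(|N_\sigma|)$. Apply Lemma 19 on the $k$-skeleton of $K$. We obtain an augmentation-preserving chain map $\tilde G$, carried by $S(V_\sigma\cap P^r)$, with $(\psi_r)_*[\tilde Gz]=[Gz]$. Since $\rho\psi_r\simeq\mathrm{id}$ on $P^r$, it follows that $\pi'[Gz]=[\tilde Gz]$ in $H_k(X^\tau)$.

Both $\tilde G$ and the chain map $\rho_\#$ are carried by $S(V_\sigma)$, and each $V_\sigma$ is convex and nonempty. They are therefore joined by a chain homotopy carried by $S(V_\sigma)$. On the simplices of $z$, this homotopy lies in $X^\tau$ by (3). Hence
$$\pi ea\xi=[\tilde Gz]=[\rho_\#z]=\pi a\xi=\xi .\qquad∎$$

To prove Lemma 12, we push $K$ toward $X$ and stop once the rest of the deformation can be done inside $P^r$. The main point is that each simplex $\sigma$ is then still inside $V_\sigma$.

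*Proof of Lemma 12.* Put $h=\epsilon+\delta\le\tau$. By compactness, $X\subset P^{\delta_0}$ for some $\delta_0\in(0,\delta)$. Set $t'=r-\delta_0$. Then $X^{t'}\subset P^r$ and $\tau-h<t'<\tau$.

Choose $t$ with $\tau-h<t<t'$. By (1), $h-t<2h-\tau\le\mu\tau$. So we can choose $\nu\in(0,\mu)$ with
$$h-t<\nu\tau .\tag{6}$$
Let $D_\theta$ be the homotopy of Lemma 5(2). Since $\rho(|K|)\subset P^\delta\subset X^h$, we can define
$$g=D_1\circ\rho:\ |K|\to X^{t'}\subset P^r.$$

*Step 1: $g(|\sigma|)\subset V_\sigma$ for every $\sigma\in K$.* Let $u\in\operatorname{conv}\sigma$. If $d_X(u)\le t$, then $D_1(u)=u\in V_\sigma$.

Otherwise, let $y\in\bigcap_{p\in\sigma}B(p,\delta)$ and put $s=\|y-u\|$. By Claim 18, the closed ball of radius $s$ about $u$ lies in $P^\delta\subset X^h$. Lemma 5(1) gives $d_X(u)+\nu s<h$. By Lemma 5(2) and (6),
$$\|D_1(u)-y\|\le s+\frac{d_X(u)-t}{\nu}<\frac{h-t}{\nu}<\tau .$$
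As $y$ was arbitrary, $D_1(u)\in V_\sigma$.

*Step 2: the local map.* By Step 1, $\psi_rg$ sends $|\sigma|$ into $|N_\sigma|$. Apply Lemma 19 to the chain map $(\psi_rg)_\#$ and the quasi-isomorphisms $C(N_\sigma)\to S(|N_\sigma|)$. This gives a local map $G$ with $[Gz]=(\psi_rg)_*[z]$ for every $k$-cycle $z$.

*Step 3: its effect on homology.* The inclusions $X\subset X^{t'}\subset X^\tau$ induce isomorphisms on homology, and $g\simeq\rho$ in $X^\tau$. So $g_*[z]\in H_k(X^{t'})$ is the image of $\pi[z]\in H_k(X)$. It follows that $[Gz]=(\psi_r|_X)_*\pi[z]$.

For $x\in X$, both $\psi_r(x)$ and $\psi_\delta(x)$ lie in the simplex $\{p:\|x-p\|<r\}$ of $K'$. Hence $\psi_r|_X$ and $i\psi_\delta|_X$ are linearly homotopic. Therefore $[Gz]=i_*a\pi[z]$, which is (4) for $e=a\pi$. ∎

*Proof of Theorem 13.* The formula follows from Lemmas 8, 11 and 12. It remains to bound the running time.

We need the $(k+1)$-skeleta of $K$ and $K'$. We also need to decide whether $\sigma'\in N_\sigma$, for simplices $\sigma\in K$ and $\sigma'\in K'$ of dimension at most $k$. This holds exactly when
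$$\exists z\ \forall y:\quad\bigwedge_{q\in\sigma'}\|z-q\|<r\ \ \wedge\ \ \Big(\bigwedge_{p\in\sigma}\|y-p\|<\delta\ \Rightarrow\ \|y-z\|<\tau\Big).$$
The affine hull $L$ of $\sigma\cup\sigma'$ has dimension at most $2k+1$. Apply an isometry fixing $L$ to move $z$, and then an isometry fixing $L$ and $z$ to move $y$. This shows that $\mathbb R^d$ can be replaced by any affine subspace of dimension $\min(d,\dim L+2)$ that contains $L$.

Choose a basis of difference vectors for $L$, and complete it with orthonormal vectors perpendicular to $L$. In these coordinates the sentence has $O(k)$ variables and $O(k)$ quadratic inequalities, whose rational coefficients come from a Gram matrix. For fixed $k$ it is decided in polynomial time [3, Chapter 14]. Membership in $K$ and in $K'$ is decided in the same way.

Next compute bases of $H_k(K)$ and $H_k(K')$. Definition 10 is then a linear system of size $|P|^{O(k+1)}$ in the entries of $e$ and $G$. Gaussian elimination gives an affine basis of $\mathcal A_k$. A second linear system, namely (2), gives a stationary element, and we output its trace. ∎

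*Proof of Corollary 14.* Both $a$ and $\pi$ are induced by continuous maps, the latter by $\rho$ followed by the retraction $X^\tau\to X$. They therefore restrict to maps between $F(X)$ and $F(K)$, and $a\pi$ preserves $F(K)$. The displayed set is an affine space containing the identity, and Lemma 8(2) applies to the restrictions. ∎

The example for Theorem 15 is a ball with a conical notch. In the second set the notch is shallower, and a spherical cavity just fits below its apex.

*Proof of Theorem 15.* First let $\mu=1$. Take $Y$ to be a closed ball of radius $\tau$ about the origin, and $X$ its boundary. The set $\{y\in Y:\|y\|\ge\tau-\epsilon\}$ is an $(\epsilon,\delta)$-sample of both, since $\delta>\tau-\epsilon$. So is any sufficiently dense finite subset of it.

Now let $\delta\le\epsilon$, and put $h_0=(1+\mu)\tau/2$. For $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$, define the $1$-Lipschitz function
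$$\ell(x)=\mu x_1-\sqrt{1-\mu^2}\,\|x'\|.$$
Let $\mathbb B$ be a closed ball about the origin of radius greater than $h_0/\mu$, and let $z=((\tau-h_0)/\mu,\,0)$. Set
$$Y_c=\mathbb B\cap\{\ell\le c\},\qquad Y=Y_0,\qquad X=Y_{h_0}\setminus B(z,\tau).$$
On $B(z,\tau)$ we have $\ell<\tau-h_0+\mu\tau=h_0$. So this open ball lies in the interior of $Y_{h_0}$ and is a bounded component of $\mathbb R^d\setminus X$. By Alexander duality, $b_{d-1}(X)\ne0$. The set $Y$ is star-shaped, hence contractible.

*The $\mu$-reach.* Let $c\in\{0,h_0\}$. The set $Y_c$ is invariant under the isometries fixing the $x_1$-axis pointwise, and it meets each half-plane bounded by that axis in a convex set. A point off the axis therefore has a unique nearest point.

Let $x\notin Y_c$ lie on the axis, and let $q$ be its nearest point in one such half-plane. By symmetry, $\|\nabla(x)\|=|x_1-q_1|/\|x-q\|$. If $q$ is on the axis, this equals $1$. Otherwise $q$ lies on the segment $\{\ell=c\}$, possibly at its outer endpoint. The direction of $x-q$ then lies between the normal $(\mu,-\sqrt{1-\mu^2})$ of that segment and the axis direction $(1,0)$. So $\|\nabla(x)\|\ge\mu$, and $Y_c$ has infinite $\mu$-reach.

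Removing $B(z,\tau)$ does not change the nearest points of any point outside $Y_{h_0}$. Inside that ball, only $z$ has more than one nearest point, and $d_X(z)=\tau$. Hence $X$ has $\mu$-reach at least $\tau$.

*The Hausdorff distance.* If $x\in X\setminus Y$, project $x$ within its half-plane onto the line $\{\ell=0\}$. This moves $x$ by $\ell(x)\le h_0$ and does not increase its norm, so the image lies in $Y$. If $y\in Y\setminus X$, then $y\in B(z,\tau)$ and $\|y-z\|\ge\ell(z)-\ell(y)\ge\tau-h_0$. So $y$ is within $h_0$ of $\partial B(z,\tau)\subset X$. Thus $d_H(X,Y)\le h_0<\epsilon+\delta$.

*The sample.* For $x\in X$, choose a nearest point $y\in Y$ and put $p=x+\frac{\delta}{\epsilon+\delta}(y-x)$. Then $\|p-x\|<\delta\le\epsilon$ and $\|p-y\|\le\epsilon$. Do the same with $X$ and $Y$ exchanged. Finitely many of the balls $B(p,\delta)$ cover $X\cup Y$, and their centers form a common sample. ∎

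*Proof of Proposition 16.* (1) Put $r=\tau-\epsilon$ and $h=\epsilon+\delta$. The hypothesis gives $\delta\le r$, so $h\le\tau$. Let $u\in P^\delta$, and let $x$ be its nearest point in $X$. We claim that $[u,x]\subset P^r$.

Suppose that $m\in[u,x]$ has $d_P(m)\ge r$. Then $d_X(m)>r-\delta=\tau-h\ge0$. The point $w=x+\tau(u-x)/\|u-x\|$ satisfies $d_X(w)=\tau$ [8, Theorem 4.8], so $d_P(w)\ge r$. Moreover, $u\in[m,w]$ and $\|m-w\|=\tau-d_X(m)<h$. By (5), every $p\in P$ satisfies
$$\|u-p\|^2\ge r^2-h^2/4\ge\delta^2.$$
This contradicts $u\in P^\delta$ and proves the claim.

So the inclusion $P^\delta\to P^r$ factors through $X$ up to homotopy, and its rank is at most $b_k(X)$. The rank is at least $b_k(X)$ because the composite $X\subset P^\delta\subset P^r\subset X^\tau$ is a homotopy equivalence.

(2) We may assume $\tau=1$ and $\epsilon<1/2$. Put $r=1-\epsilon$. Since $r^2<2\epsilon^2$, we can choose $c$ with $\sqrt{r^2-\epsilon^2}<c<\epsilon$. Then $b=\sqrt{r^2-c^2}$ satisfies $0<b<\epsilon$. Let $\Sigma$ be a large closed square. All discs below lie in its interior.

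Take points $z,w$ at distance $2c$, and put
$$X_1=\Sigma\setminus B(w,1),\qquad Q_1=\Sigma\setminus\big(B(w,r)\cup B(z,r)\big).$$
Every point of $Q_1$ is within $\epsilon$ of $X_1$. A point of $X_1\cap B(z,r)$ is at distance at least $1-2c$ from $z$. Its radial projection onto $\partial B(z,r)$ moves it by at most $2c-\epsilon<\epsilon$, and so lands outside $B(w,r)$. Hence $Q_1$ is an $(\epsilon,\epsilon)$-sample of $X_1$.

Let $X_2$ be $\Sigma$ minus two open unit discs that are far apart. Let $Q_2$ be $\Sigma$ minus the two concentric open discs of radius $r$, and minus a straight open channel of half-width $b$. The channel runs perpendicularly from the nearest side of $\Sigma$ to the center of the second disc, and we place the discs so that it stays far from the first. Since $b<\epsilon$, the set $Q_2$ is an $(\epsilon,\epsilon)$-sample of $X_2$.

Both $X_j$ have reach at least $1$, and $b_1(X_j)=j$. All offsets of $Q_1$ and $Q_2$ are connected. For both sets, the complement of the $s$-offset has one bounded component when $s\le b$, two when $b<s\le r$, and none when $s>r$. In both cases the component present for $s\le b$ contains a point at distance $r$ from the set.

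By Alexander duality, both degree-one barcodes consist of the bars $(0,r]$ and $(b,r]$. For the last assertion, take dense finite subsets of $Q_1$ and $Q_2$ and apply stability [7]. ∎

For Proposition 17 we construct a sample with three times as many rotational symmetries as the target has small holes.

*Proof of Proposition 17.* We may assume $\tau=1$ and $\epsilon<1/2$. Put $r=1-\epsilon$. The condition $\epsilon>4/9$ is equivalent to $b:=\sqrt{r^2-1/9}<\epsilon$.

For large $N$, place $z_1,\dots,z_{3N}$ at equal spacing on a circle of radius $R$ about the origin, where $R$ is chosen so that $\|z_j-z_{j+3}\|=2$. Let $A=\{R-2\le\|x\|\le R+2\}$, and define
$$X=A\setminus\bigcup_{3\mid j}B(z_j,1),\qquad Q=A\setminus\bigcup_{j}B(z_j,r).$$
The set $X$ has reach at least $1$ and Euler characteristic $-N$. Every point of $Q$ is within $\epsilon$ of $X$.

We claim that $X\subset Q^\epsilon$ for large $N$. If not, there are points of $X$ at distance at least $\epsilon$ from $Q$ for arbitrarily large $N$. After rigid motions, a subsequence of these configurations converges to a straight one. In the limit, the unit discs are centered at $(2j+1,0)$ and the discs of radius $r$ at $((2j+1)/3,\,0)$, for $j\in\mathbb Z$.

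By symmetry, we may assume that the limit point $x$ satisfies $0\le x_1\le1$ and $\sqrt{2x_1-x_1^2}\le x_2\le r$. These inequalities force $x_1<2/3$. Fix $s\in(b,\epsilon)$. The center nearest to $(x_1,x_2+s)$ is $(1/3,0)$, and
$$(x_1-\tfrac13)^2+(x_2+s)^2\ \ge\ \tfrac19+\tfrac43x_1+s^2\ >\ r^2 .$$
So $(x_1,x_2+s)$ lies outside all closed discs of radius $r$, and it belongs to $Q$ for large $N$ in the subsequence. It is at distance $s<\epsilon$ from $x$, which is a contradiction.

Let $P\subset Q$ be finite, invariant under the rotation group $\mathbb Z/3N$, and dense enough to be an $(\epsilon,\epsilon)$-sample of $X$. The group acts on $\mathcal K(P)$. A simplex fixed by a nontrivial rotation would contain an orbit of that rotation, and so would have diameter at least $R-2$. This exceeds $C$ for large $N$.

Hence the group acts freely on the set of simplices, and $\chi(\mathcal K(P))$ is divisible by $3N$. It cannot equal $-N$. ∎
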